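\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\db}{\bar\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{q}[thm]{Question}

\title{The range of $h^{0,1}$ on almost K\"ahler $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the values taken by the Hodge number $h^{0,1}$ on the almost K\"ahler metrics of one cohomology class, for any closed almost complex $4$-manifold. If the almost complex structure is not integrable, they are exactly the integers from an explicit constant onwards. In dimension $4$, the almost K\"ahler version of the Kodaira--Spencer question therefore has a positive answer only for K\"ahler surfaces.
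\end{abstract}

\section{Introduction}

On a compact almost complex manifold $(M,J)$, let $\partial$ and $\db$ be the parts of $d$ of bidegree $(1,0)$ and $(0,1)$. A Hermitian metric determines the elliptic operator $\db\db^*+\db^*\db$. We write $\mathcal H^{p,q}$ for its kernel on $(p,q)$-forms, and $h^{p,q}=\dim\mathcal H^{p,q}$. For integrable $J$ these are the usual Hodge numbers. The general case is the subject of Problem 20 in Hirzebruch's list \cite{Hir}.

\begin{q}[Kodaira--Spencer]
Is $h^{p,q}$ determined by $J$ alone?
\end{q}

In dimension $4$, the numbers $h^{p,0}=h^{2-p,2}$ depend only on $J$ \cite{CZ}. The number $h^{1,1}$ may depend on the metric \cite{TT}, but it equals $b^-+1$ for all almost K\"ahler metrics \cite{HZ1}. This leaves $h^{0,1}=h^{2,1}$. Holt and Zhang showed that, for certain left-invariant structures on the Kodaira--Thurston manifold, it depends on the Hermitian metric \cite{HZ1} and even on the almost K\"ahler metric \cite{HZ2}. They exhibit the values $2$ and $4$, and their formulae give larger values for special parameters. The computation relies on homogeneity. Zhang's survey \cite{Zh} asks for examples on other manifolds, in particular simply connected ones, and whether $h^{0,1}$ is bounded when $J$ is fixed. We consider the general problem.

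\begin{q}
For a given closed almost complex $4$-manifold, which values does $h^{0,1}$ take on almost K\"ahler metrics?
\end{q}

The answer involves the almost complex invariant
$$h_{\min}=\max\left\{h^{1,0},\ h^{2,0}+\tfrac12(1+b_1-b^+)\right\}.$$

\begin{thm}\label{main}
Let $J$ be a non-integrable almost complex structure on a closed connected $4$-manifold. Fix a cohomology class containing a $J$-compatible symplectic form. Then the values of $h^{0,1}$ on the $J$-compatible symplectic forms in this class are exactly
$$h_{\min},\quad h_{\min}+1,\quad h_{\min}+2,\quad\dots$$
\end{thm}

\begin{cor}
For a closed connected almost K\"ahler $4$-manifold the following are equivalent: $J$ is integrable; the Hodge numbers are the same for all almost K\"ahler metrics; $h^{0,1}$ is bounded on the almost K\"ahler metrics of one class.
\end{cor}

For example, every non-negative integer occurs for every non-integrable almost K\"ahler structure on $\C P^2$.

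The smallest value is found by a perturbation argument in Section \ref{min}. To raise $h^{0,1}$ we degenerate the metric along a $J$-holomorphic curve. Since $M$ may contain no closed curve, we use open curves whose first Dirichlet eigenvalue is small compared with the Nijenhuis tensor. These are constructed in Section \ref{curves}. The degeneration leads to a model system on the normal bundle, set up in Section \ref{equations}. In Section \ref{model} we reduce this system to a scalar equation and then to an ODE, and we obtain many solutions on a branched cover of the curve. In Section \ref{pde} we transfer them to $M$.

Finally, some of the ideas have antecedents. The ODE is modelled on the circle of frequencies found in \cite{HZ1,HZ2}. Our condition for a multiple kernel to persist is the strong Arnold hypothesis of Colin de Verdi\`ere \cite{CdV}. The use of ball packings in Section \ref{curves} follows the volume asymptotics of ECH capacities \cite{Hu}. For the analogous problems about harmonic spinors, where the metric is unconstrained, see \cite{Ba,Ma}.

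\section{Preliminary definitions}

Throughout, $\K$ is the convex set of $J$-compatible symplectic forms in the given class. For $\omega\in\K$ and a $(0,1)$-form $\alpha$, the form $*\alpha$ is a constant multiple of $\omega\wedge\alpha$. Hence $\mathcal H^{0,1}$ is the kernel of
$$P_\omega\alpha=(\omega\wedge d\alpha,\ \db\alpha).$$
This operator is elliptic of index $-\frac12(1-b_1+b^+)$. Its cokernel consists of the pairs $(f,s)$, with $f$ a function and $s$ a $(2,0)$-form, such that $\int(f\omega+s)\wedge d\alpha=0$ for all $\alpha$.

The map $N\alpha=(d\alpha)^{2,0}$ is a version of the Nijenhuis tensor. We define a semipositive $(1,1)$-form $\nu$ by
$$N\alpha\wedge\overline{N\alpha}=i\bar\alpha\wedge\alpha\wedge\nu .$$
It vanishes identically only if $J$ is integrable.

Let $\|\cdot\|$ be the $L^2$ norm of a fixed metric and $\|\cdot\|_\omega$ that of $\omega$. The self-dual part $d^+\alpha$ is the sum of $N\alpha$, $\db\alpha$ and a multiple of $\omega$. The $L^2$ norms of the first two do not depend on the metric, and $\|d\alpha\|_\omega^2=2\|d^+\alpha\|_\omega^2$. So, with $C$ independent of $\omega$,
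\begin{equation}\label{energy}
\|d\alpha\|_\omega\le C\big(\|\alpha\|+\|\db\alpha\|+\|\omega\wedge d\alpha\|_\omega\big).
\end{equation}
For a fixed real function $U$, Stokes' theorem applied to $\db U\wedge\alpha\wedge\bar\alpha$ and to $U\,d\alpha\wedge\bar\alpha$ gives
\begin{equation}\label{psh}
\int i\partial\db U\wedge i\bar\alpha\wedge\alpha=-\int U\,d\alpha\wedge d\bar\alpha+O(\|\alpha\|\,\|\db\alpha\|).
\end{equation}

We use four known facts.
\begin{enumerate}
\item[(F1)] Write $\eta^-$ for the $J$-anti-invariant part of a $2$-form. The operator $\eta\mapsto(dd^*\eta)^-$ on anti-invariant forms is elliptic and self-adjoint, and its kernel consists of closed forms \cite[Lemma 4.1]{Le}. Hence any exact real $2$-form $\eta$ becomes of type $(1,1)$ on adding an exact real form $T\eta^-$, where $T$ is a pseudodifferential operator of order $0$.

\item[(F2)] A compact set lying in a countable union of submanifolds of codimension at least $2$ has zero capacity. That is, there are cut-off functions $\chi$ vanishing near it with $1-\chi$ arbitrarily small in $H^1$.

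\item[(F3)] On a compact bordered Riemann surface, a real-linear Cauchy--Riemann operator $W^{1,4}\to L^4$ with no boundary condition has a bounded right inverse. Its kernel takes arbitrary values at finitely many interior points. Indeed, an obstruction would extend by zero across the boundary to a solution of the adjoint equation away from these points, and so vanish by unique continuation.

\item[(F4)] A relatively compact open part $S$ of an embedded non-compact $J$-holomorphic curve has a neighbourhood $S\times\{|w|<1\}$ whose fibres are $J$-holomorphic discs orthogonal to $S$, with holomorphic coordinate $w$ \cite[Lemmas 5.4 and 5.5]{Ta1}.
\end{enumerate}

We call the neighbourhood in (F4) the \emph{tube}. As local coordinate on $S$ we take a holomorphic function $z$ without critical points \cite{GN}. Then $T^{0,1}M$ is spanned by
$$\partial_{\bar w}\quad\text{and}\quad \bar Z=\partial_{\bar z}+\beta\,\partial_z+v\,\partial_w,\qquad \beta,v=O(|w|).$$
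After multiplying $w$ by a suitable function of $z$, we have $v=A(z)\bar w+O(|w|^2)$. Along $S$ this gives $N(d\bar w)=\bar A\,dz\wedge dw$, so $\nu|_S=i|A|^2dz\wedge d\bar z$.

\section{Computing the smallest value}\label{min}

\begin{prop}\label{minimum}
The minimum of $h^{0,1}$ on $\K$ is $h_{\min}$.
\end{prop}

The proof rests on a second variation.

\begin{lem}\label{second}
Let $h^{0,1}$ be constant on an open set $\mathcal O\subset\K$. Let $\Lambda$ be a distribution, supported in at most one point, which vanishes on $\mathcal H^{0,1}$ for every metric in $\mathcal O$. Take $\omega\in\mathcal O$ and $\alpha\in\ker P_\omega$, and suppose that $\int(f\omega+s)\wedge d\gamma=\Lambda(\gamma)$ for all $(0,1)$-forms $\gamma$. Then at each point outside $\supp\Lambda$, either $\partial\alpha=0$ or $\partial\db f=0$.
\end{lem}

\begin{proof}
By (F1), a real function $\psi$ determines an exact $(1,1)$-form $\sigma$ which equals $i\partial\db\psi$ up to terms of order $1$ in $\psi$. Extend $\alpha$ to harmonic forms $\alpha+t\alpha_1+t^2\alpha_2+\cdots$ for $\omega+t\sigma$, with $\alpha_j\perp\ker P_\omega$. Then
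$$P_\omega\alpha_1=(-\sigma\wedge d\alpha,0),\qquad P_\omega\alpha_2=(-\sigma\wedge d\alpha_1,0).$$
Write $\alpha_1=\db\varphi+\gamma$, where $\omega\wedge\partial\db\varphi=-\sigma\wedge d\alpha$. Then $P_\omega\gamma=(0,\bar N\partial\varphi)$. So $\varphi$ and $\gamma$ are obtained from $\psi$ by pseudodifferential operators of order $0$. Since $\Lambda(\alpha_2)=0$,
$$0=\int f\sigma\wedge d\alpha_1=\int\varphi\,\sigma\wedge\partial\db f-\int\partial f\wedge\sigma\wedge\gamma .$$
Away from $\supp\Lambda$, the right hand side is the quadratic form in $\psi$ of a pseudodifferential operator of order $2$. Its principal symbol is a non-zero multiple of
$$|\xi|^{-2}\,(\xi'\wedge\xi''\wedge\partial\alpha)\,\big(\xi'\wedge\xi''\wedge\partial\db f-\partial f\wedge\xi'\wedge\bar N\xi'\big),$$
where $\xi'$ and $\xi''$ are the $(1,0)$ and $(0,1)$ parts of $\xi$. The symbol is even in $\xi$, so it must vanish. At each point one of the two polynomial factors is therefore zero. The two terms in the last factor have different bidegrees in $(\xi',\xi'')$, and the lemma follows.
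\end{proof}

\begin{proof}[Proof of Proposition \ref{minimum}]
If $\partial\alpha=0$ then $d\alpha$ is self-dual, hence zero. So the harmonic forms with $\partial\alpha=0$ make up a space of dimension $h^{1,0}$. The cokernel elements with $f$ constant make up a space of dimension $1+h^{2,0}$. Thus $h^{0,1}\ge h_{\min}$.

Suppose that the inequality is strict at a minimum $\omega$. Then some harmonic form has $\partial\alpha\not\equiv0$. Also some cokernel element has $f$ non-constant, so $\partial\db f(x_0)\ne0$ at some point $x_0$. Take a convex neighbourhood $\mathcal O$ of $\omega$ on which $h^{0,1}$ is constant and such a cokernel element persists. Let $Y$ be the closed set of points at which $\partial\alpha=0$ for all harmonic forms of all metrics in $\mathcal O$. It contains $x_0$ by Lemma \ref{second} with $\Lambda=0$, and $Y\ne M$. So $Y$ has a boundary point $x$.

Take coordinates centred and unitary at $x$, and let $\Lambda_{jk}(\gamma)$ be the coefficients of $\partial\gamma$ at $x$. These distributions vanish on harmonic forms. Hence there are pairs $(f_{jk},s_{jk})$ as in Lemma \ref{second}, depending continuously on the metric in $\mathcal O$. Let $y\notin Y$. Harmonic forms vary analytically along segments in $\mathcal O$, so there are metrics arbitrarily close to $\omega$ having a harmonic form with $\partial\alpha(y)\ne0$. By Lemma \ref{second} and continuity, $\partial\db f_{jk}(y)=0$ for the metric $\omega$.

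On the other hand, the parametrix of $P_\omega$ gives
$$f_{jk}=c\,\partial_j\partial_{\bar k}|z|^{-2}+O(|z|^{-3}),\qquad c\neq0,$$
with the corresponding estimates for derivatives. The tensor $\partial_l\partial_{\bar m}\partial_j\partial_{\bar k}|z|^{-2}$ is homogeneous, $U(2)$-invariant and not identically zero, so it has no zero. Thus the forms $\partial\db f_{jk}$ have no common zero in a punctured neighbourhood of $x$. This contradicts $x\in\partial Y$.
\end{proof}

\section{Constructing curves}\label{curves}

From now on $J$ is not integrable.

\begin{prop}\label{curve}
For each $\varepsilon>0$ there are an embedded connected non-compact $J$-holomorphic curve $C\subset M$ and a real function $\phi\in C_c^\infty(C)$ with
$$\int_C i\partial\phi\wedge\db\phi<\varepsilon\int_C\phi^2\nu .$$
\end{prop}

We use two theorems from symplectic topology.
\begin{enumerate}
\item[(T1)] Let $(X,\omega)$ be a symplectic ruled surface with $[\omega]$ rational. For large divisible $k$, the class $e=k[\omega]$ has non-zero Gromov invariant (\cite{Ta2,LL}; see \cite[Lemma 2.2]{Mc}). Hence, for any compatible $J$ and any $\frac12(e^2+c_1\cdot e)$ points, there is a $J$-holomorphic curve with positive multiplicities which is dual to $e$ and contains the points.

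\item[(T2)] A closed symplectic manifold with rational class contains a compact set, which is a finite union of isotropic submanifolds, whose complement is a standard symplectic disc bundle (\cite{Bi}; \cite[Theorem 3 and Corollary 5]{Gi}).
\end{enumerate}

\begin{lem}\label{equi}
In the situation of {\rm(T1)}, $\omega$ is a weak limit of currents $k^{-1}[C_k]$, where the $C_k$ are closed $J$-holomorphic curves with positive multiplicities.
\end{lem}

\begin{proof}
Fix $\delta>0$. Choose finitely many disjoint balls $B_i$, of very small radii $r_i$, which cover all but a proportion $\delta$ of the volume. Then $\int_{B_i}\omega^2$ is close to $\pi^2r_i^4$ in ratio. Put $m_i=\lfloor(1-\delta)k\pi r_i^2\rfloor$. In the tangent space $\C^2$ at the centre of $B_i$, choose $\frac12m_i(m_i+1)$ points lying on no algebraic curve of degree less than $m_i$. Multiply them by $t>0$ and map them to $X$ by the exponential map. For large $k$, (T1) gives a curve $C_{k,t}$ through all these points.

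The curves are calibrated, so they satisfy the monotonicity formula. Rescale by $1/t$ about the centre of $B_i$ and let $t\to0$. Any limit is a closed positive integral current in $\C^2$ of quadratic area growth, hence an algebraic curve \cite{Ki,St}. It contains the chosen points, so its degree is at least $m_i$. By monotonicity again, for small $t$,
$$k^{-1}\operatorname{area}(C_{k,t}\cap B_i)\ge(1-\delta)k^{-1}m_i\pi r_i^2\ge(1-3\delta)\int_{B_i}\omega^2 .$$
Let $\delta$ and the radii tend to zero. In the limit we obtain a closed positive $(1,1)$-current $T$ in the class $[\omega]$ with $T\wedge\omega\ge\omega^2$. The total masses agree, so $T\wedge\omega=\omega^2$. Thus $T-\omega$ is exact and anti-self-dual, and therefore zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{curve}]
Take $\omega\in\K$. By (F2) there is a function $\chi$, vanishing near a union of surfaces which generate $H_2(M;\R)$, with
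\begin{equation}\label{rayleigh}
\int_M i\partial\chi\wedge\db\chi\wedge\omega<\varepsilon\int_M\chi^2\nu\wedge\omega .
\end{equation}
Add small multiples of Thom forms of these surfaces to $\omega$. This gives a symplectic form $\omega'$ with rational class, equal to $\omega$ near $\supp\chi$. By (F2) we may cut $\chi$ off further, keeping \eqref{rayleigh}, so that it is supported in the disc bundle given by (T2) for $\omega'$.

A symplectic cut of the disc bundle at a rational level is a ruled surface $X$ with rational class. We choose the level so that $X$ contains a neighbourhood of $\supp\chi$, and we extend $J$ from such a neighbourhood to a compatible structure on $X$. By Lemma \ref{equi} and \eqref{rayleigh}, the restriction of $\chi$ to some closed curve in $X$ satisfies the required inequality. Pass to a suitable irreducible component. Using (F2), remove its singular points and one further point. Then take a suitable connected component of the part that lies in $M$.
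\end{proof}

\section{Constructing equations}\label{equations}

Put $w=\delta y$ in the tube and let $\delta\to0$. Then $J$ converges to the structure on $S\times\C$ whose $(1,0)$-forms are $dz$ and $dy-A\bar y\,d\bar z$. Suppose there are functions $\gamma$ and $\mu$ on $S$, with $|\mu|<1$, such that
\begin{equation}\label{flat}
y=e^{\gamma}(\zeta+\mu\bar\zeta)\quad\text{solves}\quad y_{\bar z}=A\bar y\quad\text{for every constant }\zeta\in\C .
\end{equation}
In the coordinates $(z,\zeta)$ the $(1,0)$-forms are $dz$ and $\theta=d\zeta+\mu\,d\bar\zeta$. For positive functions $h(z)$ and $\rho(\zeta)$, the form
$$\omega_h=ih\,dz\wedge d\bar z+i\rho\,d\zeta\wedge d\bar\zeta$$
is then symplectic and compatible. Put
$$b=1-|\mu|^2,\qquad a=-b^{-1}\mu\,\partial_{\bar z}\bar\mu .$$
A form $\alpha=u\,d\bar z+g\,\bar\theta$ is harmonic when $dz\wedge\theta\wedge d\alpha=0$ and $\omega_h\wedge d\alpha=0$. These conditions are the case $e=f=0$ of the system
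\begin{align}
b\,(g_{\bar z}+ag)-(u_{\bar\zeta}-\mu u_\zeta)&=e(z,\zeta),\label{E1}\\
u_z+h\rho^{-1}(g_\zeta-\bar\mu g_{\bar\zeta})&=f(z).\label{E2}
\end{align}

Let $\mathcal B$ be the Beurling transform, the unitary operator on $L^2(\C)$ with $\mathcal Bu_{\bar\zeta}=u_\zeta$. Multiply \eqref{E2} by $\overline{\varphi_\zeta}$, for a test function $\varphi$, and integrate by parts. This removes $f$. If $\nabla_\zeta u\in L^2$, we can eliminate $u$ using \eqref{E1}. The result is $Q(g,\varphi)=E_e(\varphi)$, where
\begin{align*}
Q(g,\varphi)&=\int b\,(1-\mu\mathcal B)^{-1}(g_{\bar z}+ag)\;\overline{\varphi_{\bar z}}+h\rho^{-1}(g_\zeta-\bar\mu g_{\bar\zeta})\,\overline{\varphi_\zeta},\\
E_e(\varphi)&=\int(1-\mu\mathcal B)^{-1}e\;\overline{\varphi_{\bar z}} .
\end{align*}
Write $\jb\zeta=(1+|\zeta|^2)^{1/2}$. We take $\rho$ to be radial, within a factor $2$ of $\jb\zeta^{-3}$, and equal to it outside a compact set.

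\begin{lem}\label{weight}
On $\mathcal D=\{g\in L^2(\C):\jb\zeta^{3/2}g_\zeta\in L^2\}$ we have
$$\|\jb\zeta^{1/2}g\|+\|\jb\zeta^{3/2}\nabla g\|\le C\|\jb\zeta^{3/2}g_\zeta\| .$$
In particular $C^\infty_c$ is dense in $\mathcal D$, the inclusion $\mathcal D\subset L^2$ is compact, and $\mathcal D$ is invariant under real-linear changes of variable.
\end{lem}

\begin{proof}
Put $\zeta=e^{t+i\vartheta}$ and $\bar\zeta g=\sum f_j(t)e^{ij\vartheta}$. On $t>0$ we are given $f_j\in L^2$ and $f_j'+jf_j\in e^{-t/2}L^2$. The operator $d/dt+j$ has a right inverse on $e^{-t/2}L^2$ of norm at most $|j-\frac12|^{-1}$. Those homogeneous solutions $e^{-jt}$ which lie in $L^2$ also lie in $e^{-t/2}L^2$. This proves the inequality with an extra term on the right, the $L^2$ norm of $g$ on a disc. The extra term is removed by compactness, since an antiholomorphic function in $L^2(\C)$ is zero.
\end{proof}

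Fix $c_0\in(0,\frac1{10})$ such that $c_0\|\rho^{-1/2}g_{\bar\zeta}\|\le\frac12\|\rho^{-1/2}g_\zeta\|$ on $\mathcal D$ for all such $\rho$. The form $\int\rho^{-1}|g_\zeta|^2$ has an $L^2$-orthonormal basis of eigenfunctions $Y_j$, with positive eigenvalues $\lambda_j\to\infty$. We take each $Y_j$ to have a definite weight under rotation.

A \emph{model} is a triple $(\Sigma,\mu,h)$ consisting of a compact bordered Riemann surface, a smooth function with $|\mu|<c_0$, and a smooth density $h\ge0$. We require that, for some $c<\frac1{16}$ and some $C$,
\begin{equation}\label{admissible}
\int_\Sigma|a|^2|g|^2\le c\int_\Sigma|g_{\bar z}|^2+C\int_\Sigma h|g|^2,\qquad g\in H^1_0(\Sigma).
\end{equation}
This is automatic if $h>0$. The model is \emph{realised} if $h>0$ and $\Sigma$ is a subdomain of a curve $S\subset M$ as in (F4) on which \eqref{flat} holds for an extension of $\mu$.

The form $Q$ is bounded on the Hilbert space
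$$\mathcal E=\Big\{g=\sum g_jY_j:\ g_j\in H^1_0(\Sigma),\ \ \|g\|_{\mathcal E}^2=\sum\int|\partial_{\bar z}g_j|^2+\lambda_jh|g_j|^2<\infty\Big\}.$$
By \eqref{admissible} and the choice of $c_0$,
\begin{equation}\label{garding}
\operatorname{Re}Q(g,g)\ge\tfrac14\|g\|^2_{\mathcal E}-C\sum_{\lambda_j\le C}\|g_j\|^2_{L^2}.
\end{equation}
So $Q$ is Fredholm of index $0$. Its kernel is $\{g:Q(g,\cdot)=0\}$ and its cokernel is $\{\varphi:Q(\cdot,\varphi)=0\}$.

We call $Q$, or the model, \emph{$n$-resonant} if two conditions hold. First, the kernel has dimension $n$. Second, every sesquilinear form on kernel $\times$ cokernel is the restriction of the variation $\dot Q$ produced by some real $\dot h$ with compact support in $\{h>0\}\setminus\partial\Sigma$.

We will use the following reduction several times. Given $n$ linear functionals $\ell=(\ell_i)$ and $n$ antilinear functionals $E_i$, consider the \emph{augmented operator}
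$$(g,c)\mapsto\Big(Q(g,\cdot)-\sum c_iE_i,\ \ell(g)\Big),\qquad c\in\C^n .$$
It has index $0$. If it is invertible, write the preimage of $(0,\xi)$ as $(g,R\xi)$. The kernel and cokernel of the \emph{reduced matrix} $R$ are identified with those of $Q$. At a point where $R=0$, the derivative of $R$ in a family is the restriction of $\dot Q$ to kernel $\times$ cokernel.

For an $n$-resonant model we choose $\ell_i$ independent on the kernel and $E_i=E_{e_i}$ independent on the cokernel, all given by smooth compactly supported functions. There is then an affine family $h_p\ge0$, with $h_0=h$ and $p$ in a small closed ball of $\R^{2n^2}$, such that
\begin{equation}\label{diffeo}
R(0)=0\quad\text{and}\quad p\mapsto R(p)\text{ is a diffeomorphism onto its image.}
\end{equation}

\begin{lem}\label{stable}
Let $(\Sigma,\mu,h)$ be $n$-resonant, and let $(\Sigma_j,\mu_j,h^j)$ be a sequence of one of the following kinds.
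\begin{enumerate}
\item[(a)] The interiors of the subdomains $\Sigma_j$ exhaust the interior of $\Sigma$ minus a finite set, $\mu_j=\mu$, and $h^j=h+h^+/j$ for a fixed $h^+>0$.
\item[(b)] $\Sigma_j=\Sigma$, $h^j=h>0$, and $\mu_j\to\mu$ weakly in $W^{1,4}$.
\end{enumerate}
Then, for large $j$, the model $(\Sigma_j,\mu_j,\tilde h)$ is $n$-resonant for some $\tilde h>0$.
\end{lem}

\begin{proof}
Replace $h$ by $h_p$. By \eqref{diffeo} it suffices to show that the reduced matrices $R_j(p)$ exist and converge to $R(p)$ in $C^1$.

(a) We have $\mathcal E_j\subset\mathcal E$, and \eqref{garding} holds uniformly in $j$. By (F2), the functions $\varphi(z)Y_k$ with $\varphi$ supported in some $\Sigma_j$ span a dense subspace of $\mathcal E$. So weak limits of bounded approximate solutions of the augmented problems solve the limiting problem. If the limit is zero, then \eqref{garding} and Rellich's theorem show that the norms tend to zero. It follows that the augmented operators are uniformly invertible and that $R_j\to R$ uniformly. They are affine in $p$ and uniformly bounded, so $R_j$ is bounded in $C^2$ and converges in $C^1$.

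(b) Here $\mu_j\to\mu$ uniformly and $a_j\to a$ weakly in $L^4$. By (F3) we can solve $\partial_{\bar z}\gamma_j=a-a_j$ with $\gamma_j\in W^{1,4}$ tending to zero uniformly. Multiplication by $e^{\gamma_j}$ is an automorphism of $\mathcal E$, and $Q_j(e^{\gamma_j}\cdot,\cdot)\to Q$ in norm.
\end{proof}

\section{Solving the model equations}\label{model}

The aim of this section is the following.

\begin{prop}\label{exist}
For every $n$ there are a choice of $\rho$ and a realised $n$-resonant model.
\end{prop}

\subsection{Harmonic analysis on the fibre}

On $H^1_0(\Sigma)$ consider the scalar forms
$$q_\lambda(g,\varphi)=\int_\Sigma b\,(g_{\bar z}+ag)\,\overline{\varphi_{\bar z}}+\lambda h\,g\bar\varphi,\qquad q=q_1 .$$
Resonance is defined for $q$ as it was for $Q$.

\begin{lem}\label{triangular}
Let $(\Sigma,\mu,h)$ be a model with $\mu h\equiv0$ for which $q$ is $n$-resonant. Then $(\Sigma,\mu,h/\lambda_0)$ is $n$-resonant for some $\rho$ and some $\lambda_0>0$.
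\end{lem}

\begin{proof}
By \eqref{admissible}, $q_\lambda$ is coercive for large $\lambda$. By the analytic Fredholm theorem it has a kernel for only finitely many $\lambda>0$.

The functions $f_j=\rho^{-1}\partial_\zeta Y_j$ satisfy $-\partial_\zeta\partial_{\bar\zeta}f_j=\lambda_j\rho f_j$. So the eigenvalues of each weight are simple, and under a radial variation of $\rho$,
$$\dot\lambda_j/\lambda_j=-\int\dot\rho\,|f_j|^2\Big/\int\rho\,|f_j|^2 .$$
Number the eigenfunctions so that $f_0$ is radial. Then $f_0(0)\ne0$, and no other $|f_j|^2$ is proportional to $|f_0|^2$. Indeed, a non-radial $f_j$ vanishes at $0$, while a radial one is real up to a constant and has a different eigenvalue. After a small change of $\rho$ we may therefore assume that $q_{\lambda_j/\lambda_0}$ has no kernel for $j\ne0$.

Now $\mathcal B$ lowers the weight by $2$, and the term $h\bar\mu g_{\bar\zeta}$ is absent from $Q$. Hence $Q$ is triangular with respect to the weight, with diagonal part $\bigoplus_jq_{\lambda_j/\lambda_0}$. By \eqref{garding} it is coercive on the sum of all large positive weights, and on the sum of all large negative ones. So $Q$ has a finite block triangular form in which only the $Y_0$ component of one diagonal block is degenerate. A kernel element of $Q$ is thus $gY_0$ plus terms of lower weight, with $g$ any kernel element of $q$. A cokernel element is $\varphi Y_0$ plus terms of higher weight, with $\varphi$ any cokernel element of $q$. On such elements $\dot Q=\dot q(g,\varphi)$.
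\end{proof}

\subsection{Solving an ODE}

For $1$-periodic functions $\mu(x)$ and $h_*(x)$, put $b=1-|\mu|^2$ and $a_*=-\mu\bar\mu'/b$. Consider the eigenvalue problem
\begin{equation}\label{ode}
\mathcal LG:=\big(b(G'+a_*G)\big)'-h_*G=\lambda bG,\qquad G(x+1)=e^{i\kappa}G(x).
\end{equation}

\begin{lem}\label{odelem}
For each small $r>0$ there are $\kappa\in2\pi\mathbb Q$, a non-zero $h_*\ge0$ supported in $[\frac13,\frac23]+\Z$, a disc $D\subset\C$ centred at $0$, and a smooth family $\mu_\tau$, $\tau\in D$, with the following properties.
\begin{enumerate}
\item[(i)] $\mu_\tau$ is supported in $[-\frac14,\frac14]+\Z$, equals $r$ on a fixed interval around $0$, and has $C^1$ norm $O(r)$.
\item[(ii)] For $\mu=\mu_\tau$, the number $\tau$ is an algebraically simple eigenvalue of \eqref{ode}, and all other eigenvalues have negative real part.
\end{enumerate}
\end{lem}

\begin{proof}
On $[-\frac12,\frac12]$ put $\mu=\frac r2(1+e^{i\psi})$, where $\psi$ is odd, zero near $0$, and equal to $\pi$ for $x\ge\frac14$. Put $h_*=th_1$, where $h_1$ is an even periodic bump function with the required support.

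At $r=t=0$ the eigenvalues are $-(\kappa+2\pi j)^2$. So for small $(r,t,\kappa)$ there is one simple eigenvalue $\lambda$ near $0$, with $\partial_\kappa^2\lambda\approx-2$ and $\partial_t\lambda\approx-\int h_1$, and the others have negative real part. The symmetry $G(x)\mapsto\overline{G(-x)}$ shows that $\lambda$ is real.

Let $t=0$. Then $\lambda=0$ at $\kappa=0$, because constants solve the adjoint equation. Also $\lambda=0$ at
$$\kappa_0=i\int_0^1a_*=-\tfrac\pi2r^2+O(r^4)\in\R,$$
with eigenfunction $\exp(-\int_0^xa_*)$. By concavity $\lambda>0$ at $\kappa=\kappa_0/2$. Keeping this $\kappa$, we increase $t$ until $\lambda=0$.

Let $G$ and $F$ be the eigenfunction and the adjoint eigenfunction at this point. Both are affine near $x=0$. If $G'(0)=0$, then $G'+a_*G=0$ on $[-\frac14,\frac14]$. Pairing \eqref{ode} with $G$ then gives $\int_{1/4}^{3/4}|G'|^2+h_*|G|^2=0$, which is impossible. If $F'(0)=0$, then $F'=0$ on $[-\frac14,\frac14]$, with the same contradiction.

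A complex variation $\dot\mu$ supported where $\mu=r$ changes $\lambda$ by a non-zero multiple of $G'(0)\overline{F'(0)}\int\dot\mu$. So $\lambda$ is a local diffeomorphism on a complex line of such variations, which we choose to vanish near $0$. Its image still contains a disc around $0$ when $\kappa$ is replaced by a nearby element of $2\pi\mathbb Q$.
\end{proof}

We fix $r$ smaller than the absolute constants required below.

\subsection{Solving the scalar equation}

\emph{The surface.} Take $C$ and $\phi$ from Proposition \ref{curve}, with $\varepsilon$ small compared with the radius of $D$. By (F2) we may assume that $\phi$ vanishes on a small disc. Let $C_0\subset C$ be a compact connected subdomain containing $\supp\phi$ and this disc, with three holes cut out of the disc. The symmetric group on $4n+1$ letters has two generators. So it is the deck group of a connected cover $C_1\to C_0$ which is trivial outside the disc. Let $V$ be its irreducible representation of dimension $4n$.

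Choose a finite disjoint union $W$ of closed coordinate squares in $\{\phi\ne0\}$, with rational side lengths. We choose the squares and their coordinates so that
$$\nu\ge i\,dz\wedge d\bar z\ \text{ on }W,\qquad\int_W\phi^2\,i\,dz\wedge d\bar z\ge\frac12\int\phi^2\nu .$$
Lift $W$ to $C_1$, and tile it by cells of side $\eta$, where $1/\eta$ is a large divisible even integer. In each cell make two disjoint interior slits, called even and odd, in the same position in every cell. Take copies of the slit surface indexed by $j\in\Z$, called \emph{sheets}. Glue sheets $j-1$ and $j$ crosswise along the slits having the parity of $j$. This gives a connected branched cover $\tilde C$ of $C_1$.

Let $\psi$ be a smooth function on $C_1$ which is the same in every cell after rescaling. We take $\psi=0$ near even slits, $\psi=1$ near odd slits, and $\psi=\frac12$ near the cell boundaries and outside $W$. Put $\hat x=\eta(j+\psi)$ on even sheets and $\hat x=\eta(j+1-\psi)$ on odd sheets. Then $\hat x$ is smooth on $\tilde C$, and $d\hat x$ is supported over $W$ and bounded by an absolute constant.

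Let $x$ be the harmonic function such that $x-\hat x$ vanishes on the boundary and is invariant under $j\mapsto j+2$. Then $x-\hat x$ is an odd function on a double cover of $C_1$. In particular $dx$ alternates in sign from sheet to sheet.

We claim that $m=\sup|x-\hat x|$ is $O(\eta)$. The supremum is attained over some cell. Consider the double cover of the concentric square of three times the size. It is connected, and after rescaling it has one of finitely many shapes. On it $x-\hat x=f+O(\eta)$, where $f$ is harmonic and odd with $|f|\le m$. Harnack's inequality for $m-f$ gives the claim.

By interior and boundary gradient estimates, the density $\sigma_\eta=|x_z|^2$ on $C_1$ is at most $C\eta$ divided by the distance to the branch points. So it is bounded in $L^{3/2}$, and it tends to zero outside $W$. The form $dx$ has period $2\eta$ on a loop crossing both slits of a cell. Hence the integral of $\sigma_\eta$ over each cell is at least $c\eta^2$, for an absolute constant $c>0$. Along a subsequence, $\sigma_\eta$ converges weakly in $L^{3/2}$ to a density $\sigma$ which vanishes outside $W$ and is at least $c$ on $W$.

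Consider the Dirichlet problem $-\phi_{z\bar z}=\lambda\sigma\phi$ for $V$-isotypic functions on $C_1$. It has a complete system of eigenfunctions $\phi_i$, orthonormal in $L^2(\sigma)$, with eigenvalues $\tau_i>0$. The lifts of $\phi$ span the regular representation, so the lowest eigenvalue $\tau_*$ is $O(\varepsilon)$ and lies in $D$. Let it correspond to $\phi_1,\dots,\phi_l$.

Choose a positive integer $L$ with $L\kappa\in2\pi\Z$. Let $\Sigma$ be the quotient of $\tilde C$ by $j\mapsto j+L/\eta$, and put
$$\mu=\mu_\tau(\hat x),\qquad h=h_*(x)\,|x_z|^2 .$$
For small $\eta$ we have $\mu h\equiv0$. Write $g_j$ for the restriction of $g$ to sheet $j$. The Poincar\'e inequality on two adjacent copies of a cell gives, with an absolute constant,
\begin{equation}\label{chain}
\sum_j\int_W|g_{j+1}-g_j|^2\le C\eta^2\sum_j\int_W|dg_j|^2 .
\end{equation}
If $g\in H^1_0(\Sigma)$ vanishes where $h>0$, it vanishes on one sheet in every $1/\eta$. Then \eqref{chain} gives $\int|a|^2|g|^2\le Cr^4\int|g_{\bar z}|^2$. By Rellich's theorem this implies \eqref{admissible}. So $(\Sigma,\mu,h)$ is a model.

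\begin{lem}\label{many}
For some small $\eta$ and some $\tau\in D$, the kernel of $q$ has dimension at least $4n$.
\end{lem}

\begin{proof}
The form $q$ is invariant under the symmetric group and under the shift by $1/\eta$ sheets. So it suffices to find a non-zero kernel among the $V$-isotypic functions with $g_{j+1/\eta}=e^{i\kappa}g_j$. Sums over $j$ now run over one period, and we use the norm $\|g\|^2=\eta\sum\int|dg_j|^2$.

Substitute $g\exp\int_{\hat x}^xa_*$ for $g$, and divide $q$ by the number of sheets. Up to an error $O(\eta)$ in norm, the form becomes
$$\tilde q(g,\varphi)=\eta\sum_j\int b(x)\big(g_{\bar z}+a_*(x)x_{\bar z}\,g\big)\overline{\varphi_{\bar z}}+\sigma_\eta h_*(x)\,g\bar\varphi .$$
We associate to $g$ the function $G_\eta(z,x)$ on $C_1\times\R$ which equals $g_j(z)$ for $j\eta\le x<(j+1)\eta$. Then
\begin{equation}\label{garding2}
\|g\|^2\le C\Big(\operatorname{Re}\tilde q(g,g)+\int_{C_1\times[0,1]}\sigma_\eta|G_\eta|^2\Big).
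\end{equation}

Consider a bounded sequence of functions $g$, with $\eta\to0$ and $\tau$ convergent. The function $(\eta\sum|g_j|^2)^{1/2}$ is bounded in $H^1_0(C_1)$. So $G_\eta$ is bounded in $L^s(C_1;L^2[0,1])$ for all finite $s$, and has a weak limit $G$ along a subsequence. Let $F$ be smooth with $F(x+1)=e^{i\kappa}F(x)$. Then $\eta\sum g_j\overline{F(x)}$ is bounded in $H_0^1(C_1)$ and differs from $\int_0^1G_\eta\bar F$ by $O(\eta)$. Thus $\int_0^1G_\eta\bar F$ converges strongly, with limit in $H_0^1(C_1)$. By \eqref{chain}, the high Fourier modes of $G_\eta$ in $x$ are uniformly small over $W$. Hence $G_\eta\to G$ in $L^s(W;L^2[0,1])$, and $\int\sigma_\eta|G_\eta|^2\to\int\sigma|G|^2$.

Now test against $\varphi=f(z)F(x)$ with $f\in C_c^\infty$, and move all derivatives onto $\varphi$. Since $x$ is harmonic, no second derivative of $x$ appears. The terms linear in $dx$ alternate in sign with $j$, so they tend to zero by \eqref{chain}. Therefore
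$$\tilde q(g,\varphi)\to-\int_{C_1\times[0,1]}G\;\overline{\big(b\,f_{z\bar z}F+\sigma f\,\mathcal L^*F\big)} .$$
By density we may let $f$ approach $\phi_i$. So the limit acts on the coefficient $G_i(x)=\int\sigma G\bar\phi_i$ as the operator $\tau_ib-\mathcal L$.

Let $\tau$ range over a small closed disc around $\tau_*$ containing no other $\tau_i$. Let $G^\tau$ and $F^\tau$ be the eigenfunction and adjoint eigenfunction of Lemma \ref{odelem}, with $\int_0^1bG^\tau\overline{F^\tau}=1$. For $i\le l$, augment the form by
$$\ell_i(g)=\eta\sum_j\int\sigma_\eta b\,g\,\overline{\phi_iF^\tau(x)},\qquad E_i(\varphi)=\eta\sum_j\int\sigma_\eta b\,\phi_iG^\tau(x)\,\bar\varphi .$$
A limit of bounded solutions satisfies $G_i=0$ for $i>l$, and $(\tau_*b-\mathcal L)G_i=c_ibG^\tau$ for $i\le l$. This forces $c_i=(\tau_*-\tau)\ell_i$ and $G_i=\ell_iG^\tau$. In particular $\ell=0$ implies $c=0$ and $\sigma G=0$, and then $\|g\|\to0$ by \eqref{garding2}.

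It follows that the augmented operators are invertible for small $\eta$, and that the reduced matrices converge uniformly to $(\tau_*-\tau)I$. Their determinants have winding number $l\ge1$ on the boundary of the disc, so they vanish somewhere inside it.
\end{proof}

\begin{lem}\label{arnold}
After a $C^1$-small change of $\mu$ over the interior of $W$ and a small change of $h$, preserving $h\ge0$ and $\mu h\equiv0$, the form $q$ is $n$-resonant.
\end{lem}

\begin{proof}
There is a sheet $S_1$ on which $\mu=r$ and $h=0$, and a sheet $S_0$ on which $\mu=h=0$. On either sheet, let $\mathcal V$ be the space of harmonic functions which vanish on $\partial C_1$. By unique continuation, restriction embeds both the kernel and the cokernel of $q$ in $\mathcal V$. The boundary condition makes $\partial_z$ and $\partial_{\bar z}$ injective on $\mathcal V$, with holomorphic and antiholomorphic values respectively. Hence on any disc in the sheet,
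\begin{equation}\label{petri}
f\otimes f'\mapsto f_{\bar z}\,f'_z\quad\text{is injective on }\mathcal V\otimes\mathcal V .
\end{equation}

A variation $\dot\mu$ supported in a disc of $S_1$ over $W$ gives, after integration by parts,
$$\dot q(g,\varphi)=-r\int\dot\mu\,g_{\bar z}\,\partial_z\bar\varphi .$$
By \eqref{petri}, the reduced matrix is a submersion on a finite-dimensional space of such variations.

Choose $n$-dimensional subspaces $K_1$ of the kernel and $K_2$ of the cokernel so that $K_1,\bar K_1,K_2,\bar K_2$ are independent on $S_0$. By Lemma \ref{many} this can be done one vector at a time, because a complex subspace of dimension at least $2$ contains a vector independent of its conjugate. Let $g_i$ and $\varphi_j$ be bases of $K_1$ and $K_2$, and let $O\Subset S_0$ be a disc. Suppose that $\operatorname{Re}\sum c_{ij}g_i\bar\varphi_j=0$ on $O$. Applying $\partial_z\partial_{\bar z}$ and \eqref{petri}, we find $c_{ij}=0$. So the map
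$$\dot h\mapsto\Big(\int\dot h\,g_i\bar\varphi_j\Big)_{ij}$$
sends $C^\infty_c(O;\R)$ onto all complex $n\times n$ matrices.

Now add to $h$ a bump of size $t$ in $S_0$ which is positive on $O$. Adjust $\mu$ on $S_1$ so that the reduced matrix is $t$ times a fixed matrix with kernel $K_1$ and cokernel $K_2$. The new kernel and cokernel converge to $K_1$ and $K_2$ as $t\to0$, so the surjectivity persists for small $t>0$.
\end{proof}

\subsection{Realising the model}

\begin{proof}[Proof of Proposition \ref{exist}]
Lemmas \ref{triangular} and \ref{arnold} give an $n$-resonant model on a branched cover of $C_0$. By Lemma \ref{stable}(a) we may make $h>0$ and remove neighbourhoods of the boundary and of the branched fibres. Then $\Sigma$ lies in the interior of a finite unbranched cover of a compact connected subdomain of $C$.

By (F3) and the implicit function theorem, we can deform the covering map to a nearby $J$-holomorphic map into $M$ which separates the points of one fibre in the normal direction. Its branches are graphs in a tube around the subdomain. The difference of two branches satisfies $f_{\bar z}+\beta f_z=O(|f|)$, and it cannot vanish identically, since it continues to the chosen fibre. By the similarity principle the branches meet at finitely many points. We remove these using Lemma \ref{stable}(a).

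Now $\Sigma$ lies in an embedded curve $S$ on which $\mu$ is defined. The form $\db\mu$ is supported over $W$ and has size $O(r)$ there. As $\nu|_S=i|A|^2dz\wedge d\bar z$, we have $|\mu_{\bar z}|\le b|A|$.

It remains to arrange \eqref{flat}. Solve $\gamma_{\bar z}=\bar\mu\mu_{\bar z}/b$. Direct substitution shows that \eqref{flat} holds with $A$ replaced by
$$A_*=e^{\gamma-\bar\gamma}\mu_{\bar z}/b,\qquad|A_*|\le|A| .$$
A function bounded by $1$ is a weak-$*$ limit of step functions which are unimodular constants on finitely many disjoint closed discs filling almost all of $S$. By Runge's theorem, holomorphic functions approximate arbitrary constants on such discs. So there are holomorphic functions $\gamma_j$ with $A_j=e^{\bar\gamma_j-\gamma_j}A\to A_*$ weak-$*$ in $L^\infty$.

Let $T$ be a right inverse of $y\mapsto y_{\bar z}-A_*\bar y$ on a compact neighbourhood of $\Sigma$. The inclusions $W^{1,4}\subset C^{1/4}\subset C^0$ are compact, so the operators $y\mapsto T((A_j-A_*)\bar y)$ tend to zero in norm on $C^{1/4}$. Hence, for large $j$, the equation
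$$y=e^\gamma(\zeta+\mu\bar\zeta)+T\big((A_j-A_*)\bar y\big)$$
has a unique solution $y_j$. It is real-linear in $\zeta$, smooth in the interior, and converges to $e^\gamma(\zeta+\mu\bar\zeta)$ weakly in $W^{1,4}$. The functions $e^{\gamma_j}y_j$ solve $y_{\bar z}=A\bar y$. They give \eqref{flat} for coefficients $\mu_j$ converging weakly to $\mu$ in $W^{1,4}$. Lemma \ref{stable}(b) finishes the proof.
\end{proof}

\section{Solving the system of PDEs}\label{pde}

Fix $\omega\in\K$ and a realised $n$-resonant model on $\Sigma\subset S$. After shrinking $S$, all data extend beyond its closure. Write $\omega|_S=ih_\omega\,dz\wedge d\bar z$. In this section $dd^c$ means $i\partial\db$ for the product complex structure of the tube.

\subsection{Constructing the metrics}

We first find a potential which removes the area of $\Sigma$, apart from some small discs.

\begin{lem}\label{potential}
There is a finite set in the interior of $\Sigma$ with the following property. Let $\Sigma'$ be obtained by removing sufficiently small open discs around its points. Then there are $\kappa>0$, a cut-off function $\chi\in C^\infty_c(S)$ equal to $1$ near $\Sigma$, and a smooth multiple $\Phi(z,s)$ of $\chi^2$ on $S\times[-\frac32,0]$, such that, with $H=h_\omega+\Phi_{z\bar z}$:
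\begin{enumerate}
\item[(i)] $\Phi(z,0)=0$ and $\Phi_s\ge\kappa\chi^2(s+2)$, with equality for $s\le-\frac12$;
\item[(ii)] $H\ge0$ everywhere, $H>0$ for $z\notin\Sigma'$, and $H=0$ on $\Sigma'\times[-\frac32,-\frac12]$;
\item[(iii)] the matrix $\left(\begin{smallmatrix}H&\Phi_{zs}\\ \Phi_{\bar zs}&\Phi_{ss}\end{smallmatrix}\right)$ lies between two positive multiples of $\operatorname{diag}(H,\chi^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi_1$ be a compactly supported cut-off function equal to $1$ exactly on $\Sigma$. Let $\psi_0$ equal $-3$ on a neighbourhood $O$ of $\supp\chi_1$, and $2$ outside a compact set. Fix a small $\varepsilon>0$.

Approximate the measure $\chi_1h_\omega$ weakly by finitely many atoms in $\supp\chi_1\setminus\partial\Sigma$. Spread each atom into a smooth bump which is positive exactly on a small disc. Let $\psi_1$ be the Green potential, on a slightly larger surface, for which
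$$h_\omega+\partial_z\partial_{\bar z}\psi_1=(1-\chi_1)h_\omega+\text{bumps}.$$
If the approximation is close enough, then $\psi_1\le\varepsilon$ by Hartogs' lemma, and $\psi_1$ has $C^2$ norm at most $\varepsilon$ outside $O$. This holds for all sufficiently small discs.

Put $\psi=\varepsilon\psi_0+\psi_1$. Let $\Theta(t)=\varepsilon\Theta_1(t/\varepsilon)$, where $\Theta_1$ is smooth, convex, and equal to $\max(t,0)$ for $|t|\ge1$. Then
$$H_0=h_\omega-\Theta(\psi)_{z\bar z}>0,\qquad H_1=H_0+\psi_{z\bar z}\ge0,$$
and $H_1$ vanishes exactly on $\Sigma'$. For a large constant $K$, set
$$\Phi^0=Ks+\Theta(\psi-Ks)-\Theta(\psi).$$
This has compact support in $z$, vanishes at $s=0$, is non-decreasing in $s$, and is independent of $s$ for $s\le-\frac12$. Its matrix in (iii) is $\operatorname{diag}((1-\Theta')H_0+\Theta'H_1,0)$ plus $\Theta''$ times a semipositive matrix, where $\Theta'$ and $\Theta''$ are evaluated at $\psi-Ks$.

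Take $\chi=1$ near the support of $\Phi^0$, and put $\Phi=\Phi^0+\kappa\chi^2(\frac12s^2+2s)$. Where $\chi\equiv1$ we have added $\operatorname{diag}(0,\kappa)$ to a bounded semipositive matrix, which gives (iii). Elsewhere the entries are $h_\omega+O(\kappa)$, $O(\kappa\chi)$ and $\kappa\chi^2$, so (iii) holds for small $\kappa$.
\end{proof}

By Lemma \ref{stable}(a) we may replace $\Sigma$ by $\Sigma'$. We then choose $e_i$, $\ell_i$ and $h_p>0$ as in \eqref{diffeo}. Multiplying $\rho$ and $h_p$ by one constant does not change $Q$, so we may give the fibres area $2\pi$.

Let $\tau(z,y)$ be the logarithmic potential of $i\rho\,d\zeta\wedge d\bar\zeta$ on the fibre over $z$, in the coordinate $y$ of \eqref{flat}. Then $\tau_{y\bar y}$ is comparable to $\jb y^{-3}$. Choose real functions $\psi_p(z)$, affine in $p$ and supported where $\chi=1$, with $\partial_z\partial_{\bar z}\psi_p=\kappa h_p$ on $\Sigma$. Let $\chi_0(w)$ be a radial cut-off function, equal to $1$ for $|w|\le\frac14$ and to $0$ for $|w|\ge\frac12$. For small $m>0$ put
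$$\delta=e^{-1/(2m)},\qquad y=w/\delta,\qquad r=\delta\jb y,\qquad s=m\tau(z,y)-1,$$
$$\phi=\chi_0(m^{-1/4}w)\,\big(\Phi(z,s)+m\psi_p(z)\big).$$
Note that $s=m\log r^2+O(m)$. Since $H(z,0)>0$, the function $H=H(z,s)$ is bounded below except where $r$ is exponentially small in $1/m$.

\begin{prop}\label{metrics}
For small $m$ there are forms $\omega_m\in\K$, affine in $p$, with the following properties as $m\to0$, uniformly in $p$.
\begin{enumerate}
\item[(a)] $\omega_m\to\omega$ uniformly on compact sets disjoint from $\supp\chi\times\{0\}$.
\item[(b)] For $|w|\le\frac12$ the metric of $\omega_m$ is uniformly equivalent to
\begin{equation}\label{reference}
(H+m)|dz|^2+\big(1+\chi^2r^{-2}(m^2+m\jb y^{-1})\big)|dw|^2 .
\end{equation}
\item[(c)] In the coordinates $(z,y)$, $\omega_m/(\kappa m)\to\omega_{h_p}$ uniformly on compact subsets of $\Sigma\times\C$.
\item[(d)] If $\varepsilon_m\to0$, then on $\{|y|\ge m^{-2},\ |w|\le\varepsilon_m\}$ the metric lies within a factor $1+o(1)$ of one invariant under rotation of $w$.
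\end{enumerate}
\end{prop}

\begin{proof}
We start from $\omega+dd^c\phi$ and correct its type. Write $f=O^*(\varpi)$ if $f$ and each of its iterated derivatives by $\partial_z,\partial_{\bar z},r\partial_w,r\partial_{\bar w}$ is $O(\varpi)$. Let $\mathcal C$ be the Cauchy transform in $w$, applied to functions supported in $|w|\le\frac12$. Dyadic decomposition gives two estimates. If $f=O^*(r^{-7/4})$, then $\mathcal Cf=O^*(r^{-3/4})$. If $f=O^*(r^{-1/4})$, then $\mathcal Cf=O^*(1)$ and $\nabla_w\mathcal Cf=O^*(r^{-1/4})$. In the same way,
\begin{equation}\label{tau}
\tau-\log\jb y^2=O^*(\jb y^{-3/4}),
\end{equation}
because the left hand side is the potential of a density of order $-3$ with integral zero.

For a function $\Gamma$, put $[\Gamma]=d(\Gamma\,d\bar z+\bar\Gamma\,dz)$. The $(0,2)$-parts are given by
$$dd^c\phi\,(\partial_{\bar w},\bar Z)=-i(v\phi_{w\bar w}+\beta\phi_{z\bar w}),\qquad[\Gamma](\partial_{\bar w},\bar Z)=\Gamma_{\bar w}+\beta\,\partial_{\bar w}\bar\Gamma .$$
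Take $\Gamma_0=\chi_0\,\mathcal C(iA\bar w\phi_{w\bar w})$, and write $L=\log(1/m)$. We claim that
$$\Gamma_0=\begin{cases}\chi^2O^*(m^2+m\jb y^{-3/4}),&|w|\le\frac14m^{1/4},\\ \chi^2O^*(m^{3/2}L|w|^{-2}),&|w|\ge\frac14m^{1/4}.\end{cases}$$
Indeed, by \eqref{tau}, replacing $\tau$ with $\log\jb y^2$ changes $\Gamma_0$ by $\chi^2O^*(m\jb y^{-3/4})$. After this replacement $\phi_{w\bar w}$ is radial. It is $\chi^2O^*(m\delta^2r^{-4}+m^2r^{-2})$ in the first region and $\chi^2O^*(m^{1/2}L)$ in the second. The claim now follows from
$$\mathcal C\big(\bar wf(|w|^2)\big)=w^{-2}\int_0^{|w|^2}tf(t)\,dt .$$

Let $f_1$ be the $(0,2)$-coefficient of $dd^c\phi+[\Gamma_0]$. Since $\beta=O(|w|)$, $v-A\bar w=O(|w|^2)$ and $\phi_{\bar w}=\chi^2O^*(mL/r)$, we have
$$f_1=\chi\,O^*\big(mL\min(1,m^{1/2}|w|^{-2})\big)=\chi\,O^*(m'r^{-1/4}),\qquad m'=m^{17/16}L=o(m).$$
Take $\Gamma_1=-\chi_0\,\mathcal Cf_1$. The $(0,2)$-coefficient of $dd^c\phi+[\Gamma_0]+[\Gamma_1]$ is $O^*(m'r^{3/4})$, so its $C^{3/4}$ norm on $M$ is $o(m)$. By (F1) and the Schauder estimates, it is removed by an exact form $\eta$ of size $o(m)$ in $C^0(M)$. Define
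$$\omega_m=\omega+dd^c\phi+[\Gamma_0]+[\Gamma_1]+\eta .$$
This is a closed $(1,1)$-form in the class of $\omega$, and it is affine in $p$.

We compare it with \eqref{reference}. The form $\eta$ has norm $o(1)$ in that metric. So does $[\Gamma_1]$: its $dz\wedge d\bar z$ coefficient is $o(m)$, and its mixed coefficients are $o(\chi mr^{-1/4})$, while $|\partial_z||\partial_w|\ge c\,m^{1/2}(\chi m/r)^{1/4}$. We therefore ignore these two terms and treat three regions.

For $|w|\ge\frac14m^{1/4}$, the forms $dd^c\phi$ and $[\Gamma_0]$ tend to zero uniformly. This gives positivity, (b) and (d) in this region. It also gives (a), since both forms vanish outside $\supp\chi$.

Next let $|y|$ be bounded. By Lemma \ref{potential}(i), a subsequence of $\Gamma_0/(\kappa m\chi^2)$ converges smoothly to a solution of $\partial_{\bar y}\Gamma=iA\bar y\tau_{y\bar y}$ with $\Gamma=O^*(\jb y^{-3/4})$. The form
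$$dd^c\tau+[\Gamma]-i\rho\,d\zeta\wedge d\bar\zeta$$
is closed, has type $(1,1)$ for the limiting structure, vanishes on the fibres, and decays as $y\to\infty$. Its $dz\wedge d\bar y$ coefficient is antiholomorphic in $y$, hence zero. Its $dz\wedge d\bar z$ coefficient is then independent of $y$, hence zero. Therefore, up to an error of norm $o(1)$,
$$\omega_m=i(H+m\,\partial_z\partial_{\bar z}\psi_p)\,dz\wedge d\bar z+\kappa m\chi^2\,i\rho\,d\zeta\wedge d\bar\zeta+\omega^v,$$
where $\omega^v$ is the $dw\wedge d\bar w$ term of $\omega$. Here we used that $H$ is bounded below on $\supp d\chi$. This gives positivity and (b) for bounded $y$, and it gives (c).

Finally let $|y|\ge R$ and $|w|\le\frac14m^{1/4}$. Let $\omega_S$ be $\omega$ with its coefficients frozen at $w=0$. By Lemma \ref{potential} and \eqref{tau}, for large $R$ the form
$$\omega_S+m\,dd^c\psi_p+(dd^c\Phi-\Phi_s\,dd^cs)+im\Phi_s\tau_{y\bar y}\,dy\wedge d\bar y$$
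is positive for the product structure and is equivalent to \eqref{reference}. The rest of $\omega_m$ consists of $\omega-\omega_S=O(|w|)$ and of multiples of $dz\wedge d\bar z$, $dz\wedge dw/w$, $dz\wedge d\bar w/\bar w$ and their conjugates, with coefficients $\chi^2O(m^2+m\jb y^{-3/4})$. These terms have norm $O(\jb y^{-1/4})+o(1)$. So does the difference between $J$ and the product structure. This proves positivity and (b) for a fixed large $R$. For $|y|\ge m^{-2}$, replacing $\tau$ by $\log\jb y^2$ changes the displayed form by $o(1)$ and makes it rotation invariant. This proves (d).
\end{proof}

\subsection{Passing to the limit}

Let $k=\dim\ker P_\omega$. Regard $P_\omega$ as having exact first component, and let $k'$ be the dimension of its cokernel in this sense. Choose functionals $\ell'_1,\dots,\ell'_k$ independent on the kernel, and $(0,2)$-forms $e'_1,\dots,e'_{k'}$ spanning a complement of the image. The latter exist because $s=0$ forces a cokernel element $(f,s)$ to have $f$ constant. We take all of these smooth and supported away from $\supp\chi\times\{0\}$.

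In the tube write $u=\alpha(\bar Z)$ and $g=\alpha(\partial_{\bar w})$, and put $\hat g(z,y)=\delta g(z,\delta y)$. By \eqref{flat}, $e^{\bar\gamma}\hat g$ corresponds to the unknown of the model, and we set $\ell(\alpha)=\ell(e^{\bar\gamma}\hat g)$. Each $e_i$ represents a compactly supported $(0,2)$-form on the model. We transplant it to $M$ by keeping its value on $(\bar Z,\partial_{\bar y})$. Its $L^2$ norm stays bounded. We study the equation
\begin{equation}\label{source}
\db\alpha=\sum c_ie_i+\sum c'_ie'_i .
\end{equation}

\begin{prop}\label{compact}
Consider a sequence of solutions of \eqref{source} with $m\to0$, with $p$, $c$ and $c'$ convergent, with $\|\alpha\|$ bounded, and with $\|\omega_m\wedge d\alpha\|_{\omega_m}\to0$. Along a subsequence the following hold.
\begin{enumerate}
\item[(i)] $\alpha$ converges in $L^2_{loc}$ away from $\supp\chi\times\{0\}$ to a solution of $P_\omega\alpha=(0,\sum c'_ie'_i)$ on $M$.
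\item[(ii)] $e^{\bar\gamma}\hat g$ converges in $L^2_{loc}(S\times\C)$ to an element $g_\infty\in\mathcal E$, extended by zero, with $Q(g_\infty,\cdot)=\sum c_iE_i$ for the density $h_p$.
\item[(iii)] If both limits vanish and $c,c'\to0$, then $\|\alpha\|\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{energy}, $F=d\alpha$ is bounded in $L^2(\omega_m)$.

(i) Convergence follows from Proposition \ref{metrics}(a) and ellipticity. The limit is in $L^2(M)$, so by (F2) the equation extends across $S$.

(ii) Evaluate $F$ on $(\partial_w,\bar Z)$, $(Z,\partial_{\bar w})$ and $(\partial_w,\partial_{\bar w})$, and use Proposition \ref{metrics}(b). With respect to the flat measure on $|w|\le\frac12$ we obtain
\begin{equation}\label{bounds}
\int|u_w|^2+|Zg|^2+\Lambda r^2|g_w|^2\le C,\qquad\Lambda=\frac{H+m}{r^2+m^2+m\jb y^{-1}}\ge\frac c{|w|^2+m+\jb y^{-1}} .
\end{equation}
The pair $(Z,\partial_y)$ is elliptic, so $\hat g$ is bounded in $H^1_{loc}(S\times\C)$ and converges in $L^2_{loc}$ along a subsequence. The limit lies in $L^2$. Outside $\Sigma$ we have $\Lambda\to\infty$, so there the limit is antiholomorphic in $y$, and hence zero. Over $\Sigma$ we have $\Lambda\to\jb y$, so the limit lies in $L^2(\Sigma;\mathcal D)$.

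By \eqref{bounds}, $u$ is bounded in $L^2_zH^1_w$ for $|w|\le\frac14$. So its mean $u_0(z)$ over $|y|\le1$ is $O(\delta^{-1/2})$ in $L^2$, and $u-u_0$ is locally bounded in $L^2$ in the coordinates $(z,y)$. In these coordinates $J$ differs from its limit by $O(\delta)$. Hence $\alpha-u_0\,d\bar z$ converges weakly to a $(0,1)$-form $\alpha_\infty=u_\infty d\bar z+g_\infty\bar\theta$. The weak limit $F_\infty$ of $F$ differs from $d\alpha_\infty$ by a distribution in $z$ times $dz\wedge d\bar z$.

By Proposition \ref{metrics}(c), $F_\infty$ lies in $L^2(\omega_{h_p})$ and satisfies $\omega_{h_p}\wedge F_\infty=0$. So \eqref{E1} and \eqref{E2} hold with $e=\sum c_ie_i$. The mixed components of $F_\infty$ are square integrable. This shows that $g_\infty\in H^1_0(\Sigma;L^2)$, and then that $\nabla_\zeta u_\infty\in L^2$. The derivation of Section \ref{equations} now gives (ii).

(iii) The bound in $L^2_zH^1_w$ prevents $u$ from concentrating on $S$, so $u\to0$ in $L^2$. It remains to exclude a concentration of $g$ on the long neck between the scales $\delta$ and $1$. Put $y=e^{t+i\vartheta}$ and $\bar wg=\sum f_j(z,t)e^{ij\vartheta}$. Then
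$$\sum_j\int|f_j|^2+\frac{|(\partial_t+j)f_j|^2}{|w|^2+m+e^{-t}}\le C .$$
For $j\ne0$, the operator $\partial_t+j$ is bounded below by $1$ on $L^2(\R)$. Cut off near $|y|=R$ and near $|w|=1/R$, then let $m\to0$ and $R\to\infty$. This gives $\sum_{j\ne0}\|f_j\|^2\to0$.

For $j=0$, there is $t_1\in[m^{-1/2},2m^{-1/2}]$ with $\|f_0(\cdot,t_1)\|^2\le Cm^{1/2}$. By the Cauchy--Schwarz inequality, $\|f_0(\cdot,t)\|^2\le C(m^{1/2}+e^{-t})$ for $0\le t\le t_1$. Together with the vanishing of the limit in (ii), this shows that $\alpha\to0$ in $L^2$ on $\{|y|\le m^{-3}\}$.

Choose $\varepsilon_m\to0$ so slowly that $\alpha\to0$ in $L^2$ on $\{|w|\ge\varepsilon_m^2\}$. Let $\chi_m(t)$ be a cut-off function supported in the region of Proposition \ref{metrics}(d), equal to $1$ on $\{|y|\ge m^{-3},|w|\le\varepsilon_m^2\}$, and with $\sup|\chi_m'|\to0$. Let $U\ge0$ be a rotation invariant function with compact support in the tube, equal to $C_2-|z|^2-C_1|w|^2$ near $\supp\chi\times\{0\}$. For large $C_1$ we have $i\partial\db U<0$ near that set. We claim that
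\begin{equation}\label{sign}
\limsup\int U\,F\wedge\bar F\le0 .
\end{equation}

We have $F\wedge\bar F\le|F^+|^2\,\mathrm{vol}$, and $F^+=N\alpha+o(1)$ in $L^2$. This proves \eqref{sign} with $U(1-\chi_m)$ in place of $U$.

On $\supp\chi_m$ we use the invariant metric of Proposition \ref{metrics}(d). There $F^+=\bar Ag\,dz\wedge dw+o(1)$ in $L^2$. Decompose $F=\sum F_j$ under rotation. The average of $g\,dz\wedge dw$ is $f_{-2}\,dz\wedge dw/w$, so $F_0^+\to0$. Thus the contribution of $F_0$ is at most $o(1)$. By Cartan's formula, the rest of $F$ is $d\xi$, where
$$\xi=\sum_{j\ne0}(ij)^{-1}\iota_{\partial_\vartheta}F_j .$$
Different modes are orthogonal, and by Stokes' theorem
$$\Big|\int U\chi_m\,d\xi\wedge d\bar\xi\Big|\le C\sup\big(|d(U\chi_m)|\,|\partial_\vartheta|\big)\,\|F\|^2_{\omega_m}\le C\sup_{\supp\chi_m}\big(\Lambda^{-1/2}+|w|+|\chi_m'|\big)\to0 .$$
This proves \eqref{sign}.

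Now \eqref{psh} gives $\liminf\int i\partial\db U\wedge i\bar\alpha\wedge\alpha\ge0$. By the choice of $U$, this integral is at most $-C^{-1}\|\alpha\|^2+o(1)$. Hence $\|\alpha\|\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{minimum}, $h^{0,1}\ge h_{\min}$ on $\K$, and we can choose $\omega$ with $k=h_{\min}$. Given $l\ge1$, we must attain the value $k+l$. Apply the construction above to a model from Proposition \ref{exist} with $n\ge l+k+k'$.

The augmented problems for $\omega$ and for the model are uniquely solvable. So Proposition \ref{compact} and \eqref{energy} imply, by contradiction, that for small $m$ all solutions of \eqref{source} satisfy
\begin{equation}\label{uniform}
\|\alpha\|+\|d\alpha\|_{\omega_m}+|c|+|c'|\le C\big(\|\omega_m\wedge d\alpha\|_{\omega_m}+|\ell(\alpha)|+|\ell'(\alpha)|\big).
\end{equation}
The augmented operator of $P_{\omega_m}$ has index $0$, so it is invertible. Its reduced matrix sends $(\ell(\alpha),\ell'(\alpha))$ to $(c,c')$, where $\alpha$ solves \eqref{source} and $\omega_m\wedge d\alpha=0$. Write this matrix as
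$$\begin{pmatrix}R_m&B\\B'&D\end{pmatrix}:\C^n\oplus\C^k\to\C^n\oplus\C^{k'} .$$
It is smooth in $p$, and the dimension of its kernel is $h^{0,1}(\omega_m)$.

By Proposition \ref{compact}(ii), $R_m\to R$ uniformly in $p$. The forms $\omega_m$ are affine in $p$ and uniformly equivalent to one another, so $\partial_p\omega_m$ is bounded in their norm. Differentiating $\omega_m\wedge d\alpha=0$ twice and using \eqref{uniform}, we see that $R_m$ is bounded in $C^2$. Hence $R_m\to R$ in $C^1$. Fix a small $m$. By \eqref{diffeo} we may use $X=R_m(p)$ as the parameter. It ranges over a neighbourhood of $0$ in the space of $n\times n$ matrices.

If $X$ is invertible, then $h^{0,1}=\dim\ker(D-B'X^{-1}B)\le k$. Since $k$ is the minimum on $\K$,
\begin{equation}\label{schur}
D=B'X^{-1}B\quad\text{for all invertible }X .
\end{equation}
For an $l$-plane $V\subset\C^n$ with orthogonal projection $\Pi_V$, put $X_V=\varepsilon(1-\Pi_V)$, where $\varepsilon>0$ is small. Then
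$$V\mapsto\big(B'(X_V)\Pi_V,\ \Pi_VB(X_V)\big)$$
is a section of $(V^*)^{\oplus k'}\oplus V^{\oplus k}$ over the Grassmannian. The Euler class of this bundle is $\pm c_l(V)^{k+k'}$, which is non-zero because $k+k'\le n-l$. So the section vanishes at some $V$.

Apply \eqref{schur} to $X=X_V+t\Pi_V$. Both $B'\Pi_V$ and $\Pi_VB$ are $O(t)$, so letting $t\to0$ gives $D=\varepsilon^{-1}B'B$ at $X_V$. The kernel of the reduced matrix at $X_V$ is therefore
$$\{(\xi-\varepsilon^{-1}B\xi',\ \xi'):\ \xi\in V,\ \xi'\in\C^k\}.$$
It has dimension $k+l$, and Theorem \ref{main} is proved.\qed

\medskip
Finally, we return to the structures $J_{a,b}$ on the Kodaira--Thurston manifold studied in \cite{HZ1,HZ2}. There $b_1=3$, $b^+=2$ and $h^{1,0}=1$, while $h^{2,0}$ is $1$ if $b\in4\pi\Z$ and $0$ otherwise \cite{HZ1}. So in every almost K\"ahler class, $h^{0,1}$ takes exactly the values $2,3,4,\dots$ in the first case and $1,2,3,\dots$ in the second.

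\begin{thebibliography}{99}
\bibitem{Ba} C. B\"ar, \emph{Metrics with harmonic spinors}, Geom. Funct. Anal. 6 (1996), 899--942.
\bibitem{Bi} P. Biran, \emph{Lagrangian barriers and symplectic embeddings}, Geom. Funct. Anal. 11 (2001), 407--464.
\bibitem{CZ} H. Chen and W. Zhang, \emph{Kodaira dimensions of almost complex manifolds I}, Amer. J. Math. 145 (2023), 477--514.
\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Sur une hypoth\`ese de transversalit\'e d'Arnold}, Comment. Math. Helv. 63 (1988), 184--193.
\bibitem{Gi} E. Giroux, \emph{Remarks on Donaldson's symplectic submanifolds}, Pure Appl. Math. Q. 13 (2017); arXiv:1803.05929.
\bibitem{GN} R. C. Gunning and R. Narasimhan, \emph{Immersion of open Riemann surfaces}, Math. Ann. 174 (1967), 103--108.
\bibitem{Hir} F. Hirzebruch, \emph{Some problems on differentiable and complex manifolds}, Ann. of Math. 60 (1954), 213--236.
\bibitem{HZ1} T. Holt and W. Zhang, \emph{Harmonic forms on the Kodaira--Thurston manifold}, Adv. Math. 400 (2022); arXiv:2001.10962.
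\bibitem{HZ2} T. Holt and W. Zhang, \emph{Almost K\"ahler Kodaira--Spencer problem}, arXiv:2010.12545.
\bibitem{Hu} M. Hutchings, \emph{Quantitative embedded contact homology}, J. Differential Geom. 88 (2011), 231--266.
\bibitem{Ki} J. R. King, \emph{The currents defined by analytic varieties}, Acta Math. 127 (1971), 185--220.
\bibitem{Le} M. Lejmi, \emph{Stability under deformations of extremal almost-K\"ahler metrics in dimension 4}, Math. Res. Lett. 17 (2010); arXiv:1004.3747.
\bibitem{LL} T.-J. Li and A. Liu, \emph{General wall crossing formula}, Math. Res. Lett. 2 (1995), 797--810.
\bibitem{Ma} S. Maier, \emph{Generic metrics and connections on Spin- and Spin$^c$-manifolds}, Comm. Math. Phys. 188 (1997), 407--437.
\bibitem{Mc} D. McDuff, \emph{From symplectic deformation to isotopy}, in Topics in Symplectic 4-Manifolds, International Press, 1998; arXiv:dg-ga/9606004.
\bibitem{St} W. Stoll, \emph{The growth of the area of a transcendental analytic set I, II}, Math. Ann. 156 (1964).
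\bibitem{TT} N. Tardini and A. Tomassini, \emph{$\bar\partial$-harmonic forms on 4-dimensional almost-Hermitian manifolds}, arXiv:2104.10594.
\bibitem{Ta1} C. H. Taubes, \emph{SW $\Rightarrow$ Gr: from the Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. 9 (1996), 845--918.
\bibitem{Ta2} C. H. Taubes, \emph{Seiberg--Witten and Gromov Invariants for Symplectic 4-Manifolds}, International Press, 2000.
\bibitem{Zh} W. Zhang, \emph{Almost complex Hodge theory}, Riv. Mat. Univ. Parma 13 (2022), 481--504.
\end{thebibliography}

\end{document}
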